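# The exact law of shadowing for noisy orbits on a hyperbolic strange attractor in the system of two coupled van der Pol oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two alternately excited van der Pol oscillators that have a hyperbolic attractor and are driven by Gaussian white noise of intensity $D$. Jalnine and Kuznetsov observed numerically that the mean distance from a noisy orbit to a suitable noiseless one is nearly linear in $D$. We prove that on $k\le e^{c/D^2}$ modulation periods the least mean distance over all noiseless trajectories is $\kappa D+O(D^3+D/k)$, with an explicit $\kappa>0$. At an extra cost $O(D^2)$, the approximating trajectory can be given exactly the natural statistics of the noiseless system. The maximal distance, in contrast, grows as $\sigma D\sqrt{2\ln k}$, with an explicit $\sigma$. The only assumption is hyperbolicity of the noiseless attractor, which is known rigorously for an open set of parameters.

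---

A basic question about a chaotic system in a noisy environment is whether its observed motions are, to good accuracy, motions of the system without noise. For uniformly hyperbolic attractors there are two classical answers. The shadowing lemma places a true trajectory near any sequence with uniformly small errors [1, 2]. The stationary distribution tends to the Sinai–Ruelle–Bowen (SRB) measure as the noise vanishes [3]. These facts do not settle the question for white noise. Its errors are unbounded, and the trajectory supplied by the lemma need not have the SRB statistics. Chandramoorthy and Wang gave examples in which it almost surely does not [4].

Errors that are small only on average were treated by Blank [5, 6]. For maps in which any two orbits can be glued together, he bounded the mean shadowing distance from above by a multiple of the mean error, Gaussian errors included [6]. Ornstein and Weiss studied a qualitative form of stability, $\alpha$-congruence, in which perturbed orbits stay close to statistically typical ones most of the time [7]. Conjugacies and SRB measures for bounded random or time-dependent perturbations were constructed by Liu [8] and Ruelle [9]. To our knowledge, neither the exact size of the best approximation nor a sharp rate for approximation by typical trajectories has been obtained.

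A physical system with a hyperbolic attractor was proposed by Kuznetsov [10]. Jalnine and Kuznetsov added white noise to it and constructed shadowing trajectories numerically for up to about fifty modulation periods [11]. They found that the mean deviation is insensitive to the observation time and nearly proportional to the noise intensity.

In the present article we prove this law on exponentially long intervals, find its slope, and show that it has no quadratic correction. We also show that no trajectory achieves a smaller slope and that a statistically typical one achieves the same slope. The main step is an exact formula for the joint distribution of the shadowing trajectory and the noise.

The model is

$$
\begin{aligned}
\ddot x-[a(t)-x^2]\dot x+\omega_0^2x&=\varepsilon y\cos\omega_0t+D\xi(t),\\
\ddot y+[a(t)+y^2]\dot y+4\omega_0^2y&=\varepsilon x^2+D\xi(t).
\end{aligned}\tag{1}
$$

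Here $a(t)=A\cos(\omega_0t/N)$ with integer $N$, and $\xi=\dot W$, where $W$ is a standard Wiener process. For $V=(x,\dot x/\omega_0,y,\dot y/2\omega_0)$ this reads

$$dV=B(t,V)\,dt+DG\,dW,\qquad G=(0,1/\omega_0,0,1/2\omega_0)^\top .$$

Let $T$ be the modulation period or a fixed multiple of it, and let $f$ be the noiseless Poincaré map over time $T$. We write $z(t)$ for the noiseless ("pure") trajectory starting at $z$, and put $z_n=f^nz$ and $I_n=[nT,(n+1)T]$. We assume:

**(H)** *The map $f$ has a topologically mixing uniformly hyperbolic attractor $\Lambda$ with a one-dimensional unstable direction $E^u$.*

For $\omega_0=2\pi$, $N=6$, $A=5$, $\varepsilon=0.5$, Wilczak proved with computer assistance that a certain finite union of cubes is mapped into itself, and that its maximal invariant set $\mathcal A$ is uniformly hyperbolic with one unstable direction [12, Theorem 1]. This implies (H). Indeed, the iterates of a short interior arc tangent to the unstable cones accumulate on whole unstable manifolds. So the points of $\mathcal A$ whose unstable manifolds lie in $\mathcal A$ form a nonempty compact invariant set. It is attracting, because its local stable manifolds fill a neighborhood of it. By the spectral decomposition it contains a mixing attractor of a power of $f$. Property (H) persists for nearby $A$ and $\varepsilon$. For the values $A=3$, $N=10$ used in [11], it is supported by numerical evidence.

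Let $\mu$ be the SRB measure on $\Lambda$. The noisy orbit starts from a point $V(0)$ with distribution $\mu$, independent of the noise. Angle brackets denote expectation. We study

$$
\rho_k(z)=\frac1{kT}\int_0^{kT}|V(t)-z(t)|\,dt,\qquad
\rho_k^*=\inf_{z\in\mathbb R^4}\rho_k(z),\qquad
R_k^*=\inf_{z\in\mathbb R^4}\max_{0\le t\le kT}|V(t)-z(t)|.
$$

We also consider the finite-time Lyapunov exponent $\lambda^{(k)}=(kT)^{-1}\ln|(\partial V(kT)/\partial V(0))\,e|$, where $e$ is a unit vector in $E^u(V(0))$. Without noise, its mean is the largest exponent $\lambda_1$.

The constants in the result are determined by the noiseless system. For $z\in\Lambda$ let $J(t)=\partial_VB(t,z(t))$. Let $\Phi(t,s)$ be the propagator of $\dot v=Jv$, and let $\Pi^s(t),\Pi^u(t)$ be the projectors of the hyperbolic splitting. Define

$$
\Gamma(t,s)=\begin{cases}\Pi^s(t)\Phi(t,s),&s<t,\\-\Pi^u(t)\Phi(t,s),&s>t,\end{cases}
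\qquad
\Sigma(z,t)=\int_{-\infty}^{\infty}\Gamma(t,s)GG^\top\Gamma(t,s)^\top ds .
$$

The integral converges exponentially. With $Z$ a standard Gaussian vector in $\mathbb R^4$, put

$$
K(z)=\frac1T\int_0^T\big\langle|\Sigma(z,t)^{1/2}Z|\big\rangle\,dt,\qquad
\kappa=\int K\,d\mu,\qquad
\sigma^2=\max_{z\in\Lambda,\ 0\le t\le T}\|\Sigma(z,t)\|.
$$

**Theorem.** *Assume (H). Then $\kappa,\sigma>0$, and there are $C,c,D_0>0$ such that (a)–(c) hold for $0<D\le D_0$ and $1\le k\le e^{c/D^2}$.*

*(a) The least mean deviation satisfies*
$$|\langle\rho_k^*\rangle-\kappa D|\le C(D^3+D/k),\qquad \langle|\rho_k^*-\kappa D|\rangle\le C(D^3+D/\sqrt k).$$

*(b) On an extension of the probability space there is a random point $z^{\rm ph}$ with distribution exactly $\mu$ such that*
$$|\langle\rho_k(z^{\rm ph})\rangle-\kappa D|\le C(D^2+D/k).$$

*(c) $|\langle\lambda^{(k)}\rangle-\lambda_1|\le CD^2$.*

*(d) If $k\to\infty$ and $D^2\ln k\to0$, then $R_k^*/(D\sqrt{2\ln k})\to\sigma$ in probability.*

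Below, constants do not depend on $D$, $k$ or the point of $\Lambda$. The symbol $\theta<1$ denotes a rate of exponential decay determined by the attractor.

We first dispose of large noise pulses. Let $\mathcal U$ be the space of continuous functions on $[0,T]$ vanishing at zero, with the maximum norm. The noise on $I_m$ is $u_m=Dw_m\in\mathcal U$, where $w_m(t)=W(mT+t)-W(mT)$. Fix a small $\eta>0$, independent of $D$ and $k$, and let $\mathcal E$ be the event that $\|u_m\|\le\eta$ for $0\le m<k$. Then
$$\mathbb P(\mathcal E^c)\le2k\,e^{-\eta^2/2TD^2}.$$

To control the solution on $\mathcal E^c$, set $q_1=\dot x-ax+x^3/3$ and $q_2=\dot y+ay+y^3/3$. By (1),
$$\dot q_1=-(\omega_0^2+\dot a)x+\varepsilon y\cos\omega_0t+D\xi,\qquad \dot q_2=(\dot a-4\omega_0^2)y+\varepsilon x^2+D\xi .$$
Let $Q(t)=1+\max_{s\le t}(|q_1|+|q_2|)$. Since $\dot x=q_1+ax-x^3/3$, the quantity $|x|$ decreases whenever it exceeds $CQ^{1/3}$, and the same holds for $|y|$. Hence $Q\le C(1+tQ^{2/3}+\max_{s\le t}|W|)$, and therefore
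$$|V(t)|\le CQ(t)\le C\big(1+t^3+\max_{s\le t}|W(s)|\big).$$

On $\mathcal E^c$ we take $V(0)$ as the approximating point, also in (b). By the Cauchy–Schwarz inequality, this event contributes at most $Ck^6\,\mathbb P(\mathcal E^c)^{1/2}$ to each average in the theorem. This is $O(D^3)$ if $c$ is small. In (d), $\mathbb P(\mathcal E)\to1$.

From now on we condition on $\mathcal E$. Then $u_0,\dots,u_{k-1}$ are independent, with a common symmetric distribution $\gamma$ whose $p$-th moments are $O(D^p)$. We put $u_m=0$ for all other $m$.

We now construct the shadowing trajectory. Let $F(V,u)$ be the state after time $T$ under the noise $u\in\mathcal U$. Since $B$ is polynomial in $V$ and the noise is additive, $F$ is bounded and holomorphic on a complex neighborhood of $\Lambda\times\{0\}$. To follow the stretching, we use the standard device of adding a tangent direction to the state. We represent it by its orthogonal projector $P$, regarded as a point in the space of symmetric matrices. For $\hat V=(V,P)$ and $M=\partial_VF(V,u)$, put

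$$
\hat F(\hat V,u)=\Big(F(V,u),\ \frac{MPM^\top}{\operatorname{tr}MPM^\top}\Big),\qquad
g(\hat V,u)=\tfrac12\ln\operatorname{tr}MPM^\top .\tag{2}
$$

Thus $e^g$ is the stretching factor of the direction. For $z\in\Lambda$ let $\hat z=(z,P(z))$, where $P(z)$ projects on $E^u(z)$. The map $z\mapsto\hat z$ is Hölder continuous. The functions (2) are bounded and holomorphic near all points $(\hat z,0)$. We write $\partial_m$ for the derivative in $u_m$.

**Lemma 1.** *There are $r,\eta_0>0$ and $\beta<1$ with the following property. Let $z\in\Lambda$, and let $(u_m)_{m\in\mathbb Z}$ have finitely many nonzero terms, with $\|u_m\|\le\eta_0$. There is exactly one sequence satisfying $\hat V_{n+1}=\hat F(\hat V_n,u_n)$ and $|\hat V_n-\hat z_n|\le r$ for all $n$. Let $\phi_n(z,u)$ be any of*
$$\hat V_n-\hat z_n,\qquad \psi_n=g(\hat z_n,0)-g(\hat V_n,u_n),\qquad \Delta(t)=V(t)-z(t)\quad(t\in I_n).$$
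*Then $\phi_n(z,0)=0$, and for $1\le j\le3$,*

$$\|\partial_{m_1}\cdots\partial_{m_j}\phi_n(z,u)\|\le C\prod_i\beta^{|n-m_i|},\tag{3}$$

$$\|\partial_{m_1}\cdots\partial_{m_j}[\phi_n(z,u)-\phi_n(z',u)]\|\le C\,d_n(z,z')\prod_i\beta^{|n-m_i|},\tag{4}$$

*where $d_n(z,z')=\sum_m\beta^{|n-m|}|\hat z_m-\hat z'_m|^{1/4}$.*

*Proof.* The matrices $L_n=\partial_{\hat V}\hat F(\hat z_n,0)$ are block triangular. The first diagonal block is $\partial f(z_n)$, which is hyperbolic. Products of the second diagonal blocks decay exponentially. Indeed, $\partial f^n(z)$, divided by its stretching factor along $E^u$, differs by $O(\theta^n)$ from a matrix of rank one, and for such a matrix the ratio in (2) does not depend on $P$. Hence, for bounded $\mathcal N_n$, the equation $\zeta_{n+1}=L_n\zeta_n+\mathcal N_n$ has a unique bounded solution, and
$$|\zeta_n|\le C\sum_m\theta^{|n-m|}|\mathcal N_m|.$$

For $\zeta_n=\hat V_n-\hat z_n$ we must solve this equation with
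$$\mathcal N_n=\hat F(\hat z_n+\zeta_n,u_n)-\hat F(\hat z_n,0)-L_n\zeta_n .$$
Allow complex $u_n$ with $\|u_n\|<2\eta_0$. On $|\zeta_n|\le r$, the Lipschitz constant of $\mathcal N_n$ is $O(r+\eta_0)$ in $\zeta_n$ and $O(1)$ in $(\hat z_n,u_n)$. For small $r$ and $\eta_0\ll r$, the contraction principle gives a unique solution, holomorphic in $u$.

For two data sets put $\epsilon_m=|\hat z_m-\hat z'_m|+\|u_m-u'_m\|$. Subtracting the equations gives
$$|\zeta_n-\zeta_n'|\le C\sum_m\theta^{|n-m|}\big[(r+\eta_0)|\zeta_m-\zeta'_m|+\epsilon_m\big].$$
Fix $\vartheta\in(\theta,1)$, multiply by $\vartheta^{|n-n_0|}$, and sum over $n$. For small $r+\eta_0$ the first term on the right is absorbed by the left side. Each $\phi_n$ is a Lipschitz function of $(\hat z_n,\zeta_n,u_n)$, so
$$|\phi_n(z,u)-\phi_n(z',u')|\le C\sum_m\vartheta^{|n-m|}\epsilon_m .\tag{5}$$

By (5) and Cauchy's estimates, the left sides of (3) and (4) are at most $C\vartheta^{|n-m_i|}$ for each $i$. The left side of (4) is also at most $C\sum_m\vartheta^{|n-m|}|\hat z_m-\hat z'_m|$. Geometric means of these bounds give the claim with $\beta=\vartheta^{1/4}$. ∎

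Write $U_n=\sum_m\beta^{|n-m|}\|u_m\|$. By (3), $|\phi_n|\le CU_n$, and the Taylor remainders of $\phi_n$ after the linear and quadratic terms are $O(U_n^2)$ and $O(U_n^3)$. In particular, the series
$$S(z,u)=\sum_{n\in\mathbb Z}\psi_n(z,u)$$
converges. It measures how shadowing distorts the natural measure.

**Lemma 2.** *If $\eta$ is small, the map $H_u:z\mapsto V_0(z,u)$ is a homeomorphism of $\Lambda$, and for every Borel set $E\subset\Lambda$,*
$$\mu(H_uE)=\int_Ee^{S(z,u)}\,d\mu(z).$$

*Proof.* For $n\le0$ the points $V_n$ form a pure orbit within $C\eta$ of $z_n$. So $V_0$ lies on the local unstable manifold of $z$, which is contained in $\Lambda$. The map $H_u$ is continuous by (5) and injective by expansivity.

Conversely, take any $V_0\in\Lambda$. Since $\Lambda$ is an attractor, its orbit under the noise $u$ stays near $\Lambda$ and is shadowed by the orbit of some $z\in\Lambda$. By invariance of the unstable cones, the images of $E^u(V_0)$ stay close to $E^u(z_n)$. Uniqueness in Lemma 1 gives $V_0=H_uz$. Thus $H_u$ is onto, and $P_n$ is the projector on the image of $E^u(V_0)$.

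We use two standard formulas [13]. First, the conditional density of $\mu$ on an unstable leaf takes values at points $p',p$ in the ratio
$$\prod_{n<0}\frac{J^u(f^np)}{J^u(f^np')},$$
where $J^u$ is the unstable stretching factor. Second, the stable holonomy $p\mapsto p'$ between two transversals is absolutely continuous. Its Jacobian is the analogous product over $n\ge0$, formed from the stretching factors of the iterated transversals.

Let $\ell$ be a short unstable arc through $z$. The points $z_k$ and $V_k$ lie on one local stable manifold, because there is no noise after time $kT$. So on $\ell$ the map $H_u$ is the composition of $f^k$, a stable holonomy, and the inverse of the $k$ noisy steps. Its Jacobian with respect to length is therefore
$$\exp\sum_{0\le n<k}\psi_n\cdot\exp\sum_{n\ge k}\psi_n .$$
The ratio of the conditional densities at $V_0$ and $z$ is $\exp\sum_{n<0}\psi_n$. Finally, $H_u$ moves each point a short distance along its own unstable leaf, so it does not affect the transverse measure in a foliation box. This proves the formula for small sets $E$, and additivity gives the general case. ∎

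We take $z=H_u^{-1}V(0)$ as the shadowing point. As in the algorithm of [11], it lies on the unstable filament through the initial state. By Lemma 2, the joint distribution of $(z,u)$ is exactly

$$e^{S(z,u)}\,\mu(dz)\,\gamma^k(du).\tag{6}$$

By (3), the function $S(z,\cdot)$ satisfies

$$\|\partial_mS\|\le C,\qquad\|\partial_m\partial_lS\|\le c_{ml},\qquad\sum_lc_{ml}\le C.\tag{7}$$

The next lemma shows that, given $z$, the noise is nearly a white noise with a small deterministic bias.

**Lemma 3.** *Let $u$ have a distribution proportional to $e^{S(u)}\gamma^k(du)$, where $S$ is any function satisfying (7).*

*(i) The conditional distribution of any $j$ of the variables $u_m$, given the others, has a density between $C^{-j}$ and $C^j$ with respect to $\gamma^j$. In particular, $\langle\|u_m\|^p\rangle=O(D^p)$.*

*(ii) There are $h_m\in\mathcal U$ with $\|h_m\|\le C$ such that, for independent unconditioned Wiener paths $w_m$,*
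$$|\langle\phi(u)\rangle-\langle\phi(Dw+D^2h)\rangle|\le CD^3\sum_mc_m$$
*whenever $|\phi(u)-\phi(u')|\le\sum_mc_m\|u_m-u'_m\|$ on $\mathcal U^k$. In particular, $|\langle L(u_m)\rangle|\le CD^2\|L\|$ for every bounded linear functional $L$.*

*Proof.* Part (i) holds because changing one variable changes $S$ by a bounded amount.

For (ii), let $\ell_m=\partial_mS(0)$ and $U'=\sum_{l\ne m}c_{ml}\|u_l\|$. Setting $u_m=v$ instead of $u_m=0$ changes $S$ by
$$s(v)=\ell_m(v)+O\big(\|v\|(\|v\|+U')\big),\qquad |s(v)|\le C\|v\|.$$
By symmetry $\int\ell_m\,d\gamma=0$, so $\int e^s\,d\gamma=1+O(D(D+U'))$. Hence, for any 1-Lipschitz $\chi$ with $\chi(0)=0$,
$$\langle\chi(u_m)\mid u_l,\ l\ne m\rangle=\int\chi\,(1+\ell_m)\,d\gamma+O\big(D^2(D+U')\big).$$

Put $h_m=\langle\ell_m(w_m)\,w_m\rangle$. By the Cameron–Martin formula, the distribution of $u'_m=Dw_m+D^2h_m$ has density $\exp(\ell_m(v)-\frac12D^2\langle\ell_m(w_m)^2\rangle)$ with respect to that of $Dw_m$. The truncation at $\eta$ has an exponentially small effect, so
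$$\langle\chi(u'_m)\rangle=\int\chi\,(1+\ell_m)\,d\gamma+O(D^3).$$

Take $u'$ independent of $u$, and replace the arguments $u_m$ of $\phi$ by $u'_m$ one at a time. At step $m$, condition on all the other variables and apply the last two formulas. Since $\langle U'\rangle=O(D)$, this step changes the mean by $O(c_mD^3)$. ∎

We next compare the distribution $\nu$ of the shadowing point with $\mu$. Let $p_n=\sum_{m=0}^{k-1}\beta^{|n-m|}$, and introduce the metric
$$\mathbf d(z,z')=\sum_{n\in\mathbb Z}p_nd_n(z,z')=\sum_{j\in\mathbb Z}\tilde p_j|\hat z_j-\hat z'_j|^{1/4}.$$
Here $\tilde p_j\le C$ and $\sum_j\tilde p_j\le Ck$, while $p_n\ge1$ for $0\le n<k$.

**Lemma 4.** *The shadowing point $z$ can be coupled with a point $z^{\rm ph}$ of distribution $\mu$ so that $\langle\mathbf d(z,z^{\rm ph})\rangle\le CD^2k$. Moreover, if $\Theta$ is 1-Lipschitz for $\mathbf d$ and $\int\Theta\,d\mu=0$, then*
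$$|\langle\Theta(z)\rangle|\le CD^2k,\qquad\langle|\Theta(z)|\rangle\le C(D^2k+\sqrt k).\tag{8}$$

*Proof.* By (6), $\nu=e^\Psi\mu$, where $\Psi(z)=\ln\int e^{S(z,u)}\gamma^k(du)$. Given $z$ and $z'$, let $\langle\cdot\rangle_\tau$ be the average of Lemma 3 for the function $(1-\tau)S(z,\cdot)+\tau S(z',\cdot)$, which satisfies (7). Then
$$\Psi(z')-\Psi(z)=\int_0^1\sum_n\langle\psi_n(z',u)-\psi_n(z,u)\rangle_\tau\,d\tau .$$
By (4), the $n$-th difference is a sum of linear functionals of $u_0,\dots,u_{k-1}$, with norms at most $Cd_n\beta^{|n-m|}$, plus a remainder $O(d_nU_n^2)$. By Lemma 3, both parts have mean $O(D^2p_nd_n)$. Therefore

$$|\Psi(z')-\Psi(z)|\le CD^2\,\mathbf d(z,z').\tag{9}$$

We now use a theorem of Chazottes and Gouëzel [14, Section 2.2]. For a Gibbs measure on a mixing two-sided subshift of finite type, let $\Theta$ be a centered function of finitely many iterates, with Lipschitz constant $l_j$ in the $j$-th iterate. Then $\ln\langle e^{\Theta}\rangle\le C\sum_jl_j^2$, where $C$ does not depend on the number of iterates.

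A Markov partition represents $\mu$ as the image of such a measure, and $|\hat z-\hat z'|^{1/4}$ is bounded by a multiple of a suitable symbolic metric [1]. A function that is 1-Lipschitz for $\mathbf d$ extends to arbitrary sequences of points with constants $l_j=\tilde p_j$, and is a uniform limit of functions of finitely many of them. For $\Theta$ as in the lemma we obtain

$$\ln\int e^{s\Theta}d\mu\le Cks^2\qquad(s\in\mathbb R).\tag{10}$$

Let $\mathcal W$ be the least mean $\mathbf d$-distance over all couplings of $\nu$ and $\mu$, and let $\mathcal H=\int\Psi\,d\nu$ be the relative entropy. We apply the entropy–transport argument of Marton and of Bobkov and Götze [15, 16]. The entropy inequality and (10) give $s\int\Theta\,d\nu\le\mathcal H+Cks^2$. Optimizing in $s$ and using Kantorovich duality, we find
$$\mathcal W\le C\sqrt{k\mathcal H}.$$
On the other hand, $\int\Psi\,d\mu\le0$ by Jensen's inequality, so (9) yields
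$$\mathcal H\le\int\Psi\,d\nu-\int\Psi\,d\mu\le CD^2\mathcal W .$$
Together these give $\mathcal W\le CD^2k$. Finally, (10) implies $\int|\Theta|\,d\mu\le C\sqrt k$, and (8) follows from the coupling. ∎

The statement on the Lyapunov exponent is now immediate. We have
$$kT\lambda^{(k)}=\sum_{n=0}^{k-1}\big[g(\hat z_n,0)-\psi_n\big].$$
The sum of the first terms is Lipschitz for $\mathbf d$ and has $\mu$-mean $kT\lambda_1$. Each $\psi_n$ has mean $O(D^2)$, by (3) and Lemma 3. So (8) proves (c).

We come to the central calculation, that of the mean deviation. Fix $z$. Let $\pi$ retract each $u_m$ radially onto the ball of radius $\eta$, and put
$$\phi(u)=\frac1{kT}\int_0^{kT}|\Delta(t;z,\pi u)|\,dt,\qquad\bar\phi(z)=\langle\phi(Dw+D^2h)\rangle ,$$
with $h=h(z)$ from Lemma 3. By (3), $\phi$ has Lipschitz constants $c_m\le C/k$. The Efron–Stein inequality [17] bounds the variance of $\phi(Dw+D^2h)$ by $CD^2/k$. Applying Lemma 3 to $\phi$ and to $|\phi-\bar\phi|$ gives

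$$\langle\rho_k(z)\mid z\rangle=\bar\phi(z)+O(D^3),\qquad\big\langle|\rho_k(z)-\bar\phi(z)|\;\big|\;z\big\rangle\le C(D^3+D/\sqrt k).\tag{11}$$

Let $\Delta'$ and $\Delta''$ be the first two derivatives of $\Delta(t)$ at $u=0$. The retraction acts only with exponentially small probability. So Taylor's formula gives, up to an error of mean size $O(D^3)$,
$$\Delta\big(t;z,\pi(Dw+D^2h)\big)=Dv+D^2v_2,\qquad v=\Delta'w,\qquad v_2=\Delta'h+\tfrac12\Delta''(w,w).$$
All moments of $v_2$ are bounded. The vector $v$ is the bounded solution of the linearized equation, so
$$v(t)=\int_0^{kT}\Gamma(t,s)G\,dW(s).$$

Under $w\to-w$, the vector $v$ changes sign and $v_2$ does not. For any vectors $\alpha\ne0$ and $\alpha'$,
$$|\alpha|\le\tfrac12\big(|\alpha+\alpha'|+|\alpha-\alpha'|\big)\le|\alpha|+\frac{|\alpha'|^2}{2|\alpha|}.$$
It follows that

$$0\le\langle|Dv+D^2v_2|\rangle-D\langle|v|\rangle\le\tfrac12D^3\,\langle|v_2|^6\rangle^{1/3}\langle|v|^{-3/2}\rangle^{2/3}.\tag{12}$$

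To bound the last factor, consider the part of $\Sigma(z,t)$ coming from $|s-t|\le T$. If a vector $e$ is in its kernel, then $e^\top\Gamma(t,s)G=0$ on both sides of $s=t$. The jumps of this function and of its $s$-derivative at $s=t$ give
$$e^\top G=e^\top J(t)G=0.$$
The vectors $G$ and $J(t)G$ are independent, since their first components are $0$ and $1$. So this matrix has rank at least two, and by compactness its second largest eigenvalue is bounded below. Hence $\kappa,\sigma>0$, and $\langle|v(t)|^{-3/2}\rangle\le C$ for $T\le t\le(k-1)T$.

On the first and last periods we use only that the mean of $|\Delta|$ is $O(D)$. For $t\in I_n$, extending the integral for $v$ to the whole axis changes it by $O(\theta^n+\theta^{k-n})$ in root mean square. Thus (12) gives

$$\bar\phi(z)=\frac Dk\sum_{n=0}^{k-1}K(z_n)+O(D^3+D/k).\tag{13}$$

Applying (4) to noise on longer and longer intervals shows that $|K(z_n)-K(z'_n)|\le Cd_n(z,z')$. So the sum in (13) is Lipschitz for $\mathbf d$, and its $\mu$-mean is $k\kappa$. Combining (8), (11) and (13), we obtain both estimates in (a), with $\rho_k(z)$ in place of $\rho_k^*$.

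It remains to show that no other trajectory does substantially better. We use a standard consequence of hyperbolicity [2]. If a pure orbit $z'_n$ stays sufficiently close to $z_n$ for $i\le n\le j$, then

$$|z'_n-z_n|\le C\big(\theta^{n-i}|z'_i-z_i|+\theta^{j-n}|z'_j-z_j|\big).\tag{14}$$

**Lemma 5.** *Let $e_n=\int_{I_n}|\Delta|\,dt$ for $0\le n<k$. There is an integer $L$, independent of $k$ and $D$, such that for small $\eta$*
$$0\le\rho_k(z)-\rho_k^*\le\frac2{kT}\Big(\sum_{n<L}e_n+\sum_{n\ge k-L}e_n\Big).$$

*Proof.* Take any $z'\in\mathbb R^4$, and put
$$a_n=\int_{I_n}|z'(t)-z(t)|\,dt,\qquad b_n=\int_{I_n}|V(t)-z'(t)|\,dt .$$
Choose $\delta>0$ so small that $a_n\le\delta$ makes $a_{n-1}$, $a_n$, $a_{n+1}$ and $|z'_n-z_n|$ comparable, and puts $z'_n$ within the range of (14). Let $\mathcal S$ consist of $0$, $k-1$ and all $n$ with $a_n>\delta$. Applying (14) in each gap of $\mathcal S$ gives
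$$a_n\le C\sum_{j\in\mathcal S}\theta^{|n-j|}a_j\qquad(n\notin\mathcal S).$$

Choose $L\ge1$ with $C\sum_{|i|\ge L}\theta^{|i|}\le\frac12$. Then the sum of $a_n$ over the indices at distance at least $L$ from $\mathcal S$ is at most $\frac12\sum_{j\in\mathcal S}a_j$. For those indices use $b_n-e_n\ge-a_n$, and for the others use $b_n-e_n\ge a_n-2e_n$. This yields
$$\sum_n(b_n-e_n)\ge\sum_{j\in\mathcal S}\Big(\frac{a_j}2-2\sum_{|n-j|<L}e_n\Big).$$
Since $e_n\le C\eta$, every term with $a_j>\delta$ is nonnegative when $\eta$ is small. Only $j=0$ and $j=k-1$ can contribute negatively, and this gives the claim. ∎

Since $\langle e_n\rangle=O(D)$, Lemma 5 completes the proof of (a). For the point $z^{\rm ph}$ of Lemma 4,
$$\rho_k^*\le\rho_k(z^{\rm ph})\le\rho_k(z)+C\,\mathbf d(z,z^{\rm ph})/k,$$
and averaging proves (b).

Finally we consider the maximal deviation. Put $q=\sqrt{2\ln k}$, so that $Dq\to0$. With probability tending to one, $\max_m\|u_m\|\le CDq$. On this event, for $t\in I_n$ and any fixed $j$,

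$$\Delta(t)=\Delta^j(t)+O\big((\beta^j+Dq)Dq\big),\qquad\Delta^j(t)=\sum_{|m-n|\le j}\partial_m\Delta(t;z,0)\,u_m .\tag{15}$$

Condition on $z$ and on the noise outside the window $|m-n|\le j$. By Lemma 3(i), the probability of an event within the window is then comparable, up to a factor depending on $j$, to its probability for ordinary white noise. The truncation adds an error $O(e^{-\eta^2/2TD^2})=o(1/k)$.

For ordinary white noise, $\Delta^j/D$ is a centered Gaussian process on $I_n$. Its variance in any direction is at most $\sigma^2$, and the mean of its maximum is bounded, by (3). By the Gaussian concentration inequality [17], for any $\epsilon>0$ the probability that $\max_{I_n}|\Delta^j|>(\sigma+\epsilon)Dq$ is $o(1/k)$. Summing over $n$ and taking $j$ large in (15) gives $R_k^*\le(\sigma+2\epsilon)Dq$ with probability tending to one.

For the lower bound, let $\epsilon<\sigma/4$. Choose $z_*$, $t_*$ and a unit vector $e$ with $e^\top\Sigma(z_*,t_*)e=\sigma^2$. If $j$ is large and $z_n$ lies in a small neighborhood $O$ of $z_*$, then for ordinary white noise $e^\top\Delta^j(nT+t_*)/D$ has variance at least $(\sigma-\epsilon)^2$. So the conditional probability of the event
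$$e^\top\Delta^j(nT+t_*)>(\sigma-2\epsilon)Dq\tag{16}$$
is at least $c_jk^{-\alpha}$ for large $k$, with some $c_j>0$ and $\alpha<1$.

The measure $\mu$ has full support in $\Lambda$. Apply (8) to the sum over $k/3\le n\le2k/3$ of a Lipschitz bump function supported in $O$. It shows that, with probability tending to one, a fixed positive fraction of these indices have $z_n\in O$. Among them select $c'_jk$ indices with disjoint windows. Conditioning successively, the probability that (16) fails at all of them is at most
$$(1-c_jk^{-\alpha})^{c'_jk}\to0 .$$

Any pure trajectory that approximates $V$ at least as well as $z(t)$ in the maximum norm stays within $O(Dq)$ of $z(t)$. By (14), it differs from $z(t)$ by only $O(\theta^{k/3}Dq)$ on these periods. With (15) and large $j$, this gives $R_k^*\ge(\sigma-3\epsilon)Dq$ with probability tending to one. This proves (d) and completes the proof of the theorem. ∎

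To summarize, the linear dependence observed in [11] is an exact asymptotic law. Its slope $\kappa$ is an SRB average computed from the linearized noiseless equations, and it is the smallest slope any pure trajectory can achieve. The absence of a $D^2$ term is consistent with the wide linear range found numerically. Requiring the approximating trajectory to have exactly the natural statistics does not change the slope. The approximation is independent of the observation time only in the mean, since the best maximal deviation grows as $\sqrt{\ln k}$.

The particular form of (1) was used only for analyticity, the growth bound on solutions, and the independence of $G$ and $JG$. The theorem therefore holds for other periodically forced systems with additive noise that have these properties and satisfy (H). It does not cover strong noise, or times beyond $e^{c/D^2}$, when the orbit may leave the neighborhood of the attractor and the rest of the phase space becomes relevant.

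**References**

[1] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, Springer, 1975.

[2] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge Univ. Press, 1995.

[3] Yu. Kifer, Math. USSR Izv. 8, 1974, 1083.

[4] N. Chandramoorthy, Q. Wang, On the probability of finding a nonphysical solution through shadowing, arXiv:2010.13768.

[5] M. Blank, Ergodic Theory Dynam. Systems 8, 1988, 365.

[6] M. Blank, Average shadowing revisited, arXiv:2205.10769.

[7] D. S. Ornstein, B. Weiss, Bull. Amer. Math. Soc. 24, 1991, 11.

[8] P.-D. Liu, J. Stat. Phys. 90, 1998, 467.

[9] D. Ruelle, Comm. Math. Phys. 187, 1997, 227.

[10] S. P. Kuznetsov, Phys. Rev. Lett. 95, 2005, 144101.

[11] A. Yu. Jalnine, S. P. Kuznetsov, The effect of noise on a hyperbolic strange attractor in the system of two coupled van der Pol oscillators, arXiv:0805.0118.

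[12] D. Wilczak, SIAM J. Appl. Dyn. Syst. 9, 2010, 1263; arXiv:1006.0614.

[13] L. Barreira, Ya. Pesin, *Nonuniform Hyperbolicity*, Cambridge Univ. Press, 2007.

[14] J.-R. Chazottes, S. Gouëzel, Comm. Math. Phys. 316, 2012, 843; arXiv:1111.0849.

[15] K. Marton, Ann. Probab. 24, 1996, 857.

[16] S. G. Bobkov, F. Götze, J. Funct. Anal. 163, 1999, 1.

[17] S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford Univ. Press, 2013.
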